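\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\defn}[1]{\emph{#1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}

\title{Murphy's law for measures on oligomorphic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

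\begin{document}

\begin{abstract}
Harman and Snowden attach a rigid tensor category to an oligomorphic group, or a Fra\"iss\'e class, equipped with a measure. The measures are the points of an affine scheme, which has had very simple geometry in the examples computed so far. We show that in general this scheme is as complicated as possible. If $X$ is any integral affine scheme of finite type over $\bZ$, then some $X \times \bA^N$ is an irreducible component of the space of measures of a Fra\"iss\'e class in a finite relational language. Every singularity type of finite type over $\bZ$ occurs as well. We also show that such a space can be infinite dimensional, and that the random graph has measures with nilpotent endomorphisms of non-zero trace.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Harman and Snowden \cite{HS} construct tensor categories from an oligomorphic group $G$ and a measure for $G$. The measures valued in a commutative ring $k$ are the homomorphisms to $k$ from a ring $\Theta(G)$. There is a parallel ring $\Theta(\fF)$ for a Fra\"iss\'e class $\fF$, and we call $\Spec \Theta(\fF)$ the \defn{space of measures}. To know which categories the theory produces, one has to understand these rings.

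They have been computed in a number of cases, and the answers are strikingly simple. For the homeomorphism group of the Cantor set, Snowden \cite{Cantor} found $\Theta(G)=\bZ_{(2)} \times \bQ$. Over a field of characteristic~0, the space of measures is a line for finite sets, four points for total orders \cite{HS}, and two lines for trees \cite{HNS}; see \cite{CR} for other treelike classes. The class of partial orders was recently settled in \cite{Posets}. The answer, a plane together with eight lines and 15 points, was the first one that is not equidimensional. On the general side, Nekrasov and Snowden \cite{NS} proved that a distal class with suitable bounds on automorphism groups has finitely many measures.

In every example we know, each component is a rational variety over a cyclotomic field. One might therefore hope for a structure theorem, at least when the language is finite. We show that there is none: spaces of measures obey Murphy's law, in the sense of Vakil \cite{Vakil}.

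\subsection{Results}

There are three results, of which the first is the main one.

\textit{(a) Universality.} Every finitely generated ring arises from measures.

\begin{theorem} \label{thm:main}
Let $R$ be a finitely generated commutative ring. There is a Fra\"iss\'e class $\fF$ in a finite relational language, an integer $N$, and a surjection
\begin{displaymath}
\Theta(\fF) \to R[z_1, \ldots, z_N]
\end{displaymath}
that exhibits $R[z_1^{\pm 1}, \ldots, z_N^{\pm 1}]$ as a localization of $\Theta(\fF)$. If $G$ is the automorphism group of the Fra\"iss\'e limit then $\Theta(G) \otimes \bQ \cong \Theta(\fF) \otimes \bQ$.
\end{theorem}

Thus, for $X=\Spec R$, the scheme $X \times \bA^N$ is closed in the space of measures, and the two have the same local rings away from the coordinate hyperplanes. A minimal prime of a localization contracts to a minimal prime, and so we obtain:

\begin{corollary}
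Let $X$ be an affine scheme of finite type over $\bZ$, and let $\fF$ and $N$ be as in the theorem.
\begin{enumerate}[(i)]
\item If $X$ is integral then $X \times \bA^N$ is an irreducible component of $\Spec \Theta(\fF)$.
\item Every singularity of $X$ occurs in $\Spec \Theta(\fF)$, up to a smooth factor.
\end{enumerate}
The same statements hold for $X_{\bQ}$ and $\Spec(\Theta(G) \otimes \bQ)$, provided in (i) that $X_{\bQ}$ is non-empty.
\end{corollary}

For instance, the space of measures of an oligomorphic group can be non-reduced. It can have a component that dominates a curve of large genus. It can also have a component on which a certain $G$-set always has measure a cube root of~2, so that the component has no point over any cyclotomic field.

\textit{(b) Infinite dimension.} A finite language does not even bound the number of parameters.

\begin{theorem} \label{thm:infinite}
Let $\fF$ be the class of finite graphs with a distinguished independent set of vertices. Then $\Theta(\fF)$ surjects onto a polynomial ring in infinitely many variables.
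\end{theorem}

\textit{(c) Traces of nilpotents.} The measure $\nu$ of \cite{Cantor} gave the first oligomorphic tensor category having a nilpotent endomorphism of non-zero trace. The group there has double exponential growth. The simplest case of our construction shows that fast growth is not needed for this phenomenon, if one allows measures that are not regular.

\begin{theorem} \label{thm:rado}
The class of finite graphs has a measure valued in $\bZ[s,c]$ for which the reflexive adjacency matrix $E$ satisfies $E^2=cE$ and has trace $s$. In particular, if $c=0$ and $s \ne 0$ in a field, the resulting category has no tensor functor to a pre-Tannakian category.
\end{theorem}

\subsection{Remarks}

(a) Here is the idea behind Theorem~\ref{thm:main}. A polynomial $p_j$ with non-negative coefficients is the measure of a set $Y_j$ built from pure sets. The problem is to force $Y_0$ and $Y_1$ to have the same measure. We cannot use a bijection: an invariant bijection $\Omega^2 \to \Omega \amalg \{\ast\}$, say, would destroy oligomorphy. Instead we add a copy $W$ of the random graph. All vertex neighborhoods in $W$ have the same measure $c$, since they are conjugate. We then add parameters $q$, each of which labels some vertices by elements of one of the $Y_j$. Up to measure zero, the neighborhood of a labeled vertex maps to $Y_j$ with fibers of measure $-1$. Thus $c=-p_j$ for every $j$. This does not identify $Y_0$ with $Y_1$, because a set of measure zero can split into pieces of non-zero measure when a second parameter is named.

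(b) Several ingredients have antecedents. The functional $D$ of \S \ref{ss:functionals} is analogous to the weak measure attached to twins in \cite{Posets}. Lemma~\ref{lem:order} is the calculation behind the four measures on $(\bQ,<)$ in \cite{HS}. Our rule for integrating out a vertex, which joins its neighbors into a clique, is the ``fill-in'' rule of sparse Gaussian elimination. Universality theorems of this kind go back to Mn\"ev \cite{Mnev}, though we do not use his theorem.

(c) We describe one piece of $\Spec \Theta(\fF)$, and there are others. We do not know whether $X$ can be the entire space. Our measures are not regular, and we do not claim that the categories arising from Theorem~\ref{thm:main} have abelian envelopes. It remains open whether Murphy's law holds for regular measures.

\subsection{Outline}

In \S \ref{s:bg} we recast measures as integrals. The class $\fF$ and the group $G$ are defined in \S \ref{s:G}. We build a family of measures in \S \ref{s:construct}, and prove in \S \ref{s:classify} that it contains all nearby measures. Theorems~\ref{thm:infinite} and~\ref{thm:rado} are proved in \S \ref{s:examples}.

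\section{Background} \label{s:bg}

\subsection{Homogeneous structures}

Let $M$ be a countable structure that is homogeneous in a finite relational language. Let $\fF$ be its class of finite substructures and put $G=\Aut(M)$. For a finite set $A \subset M$, write $G(A)$ for its pointwise stabilizer. A \defn{type over $A$} is a $G(A)$-orbit. A function on $M^d$ is \defn{definable over $A$} if it is $G(A)$-invariant, and \defn{definable} if this holds for some finite $A$.

The groups $G(A)$ form a stabilizer class $\sE$, and $\Theta(\fF) \cong \Theta(G,\sE)$ by \cite[\S 6]{HS}. We say that $\sE$ is \defn{large} if each open subgroup of $G$ has a finite index subgroup in $\sE$. In this case
\begin{equation} \label{eq:large}
\Theta(G) \otimes \bQ \cong \Theta(\fF) \otimes \bQ
\end{equation}
by \cite[\S 4.2(d)]{HS}.

\subsection{Measures}

Let $k$ be a commutative ring. We use the following description of measures, which is \cite[Proposition~2.7]{HNS}; see also \cite[\S 2.3]{Posets}. A $k$-valued measure for $\fF$ is a $G$-invariant rule assigning an element $m(x/A) \in k$ to each finite $A \subset M$ and $x \in M \setminus A$, subject to two conditions.
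\begin{enumerate}[(i)]
\item For distinct $x,x' \notin A$ we have $m(x/A) \, m(x'/A \cup \{x\})=m(x'/A) \, m(x/A \cup \{x'\})$.
\item Let $x,x' \notin A$, let $X$ be the type of $x$ over $A$, and let $x_1, \ldots, x_r$ represent the types over $A \cup \{x'\}$ contained in $X \setminus \{x'\}$. Then $m(x/A)=1_X(x')+\sum_i m(x_i/A \cup \{x'\})$.
\end{enumerate}

\begin{proposition} \label{prop:integral}
Giving a $k$-valued measure for $\fF$ is equivalent to giving a $G$-invariant $k$-linear functional $\int$ on definable functions $M \to k$ such that the indicator function of each point has integral~$1$, and
\begin{equation} \label{eq:fubini}
\iint \phi(x,x') \, dx \, dx' = \iint \phi(x,x') \, dx' \, dx
\end{equation}
for all definable $\phi \colon M^2 \to k$.
\end{proposition}

\begin{proof}
The correspondence takes $m(x/A)$ to be the integral of the indicator function of the type of $x$ over $A$. Condition (ii) says that the integral of a function definable over $A$ is unchanged if we compute it over $A \cup \{x'\}$. Condition (i) is \eqref{eq:fubini} for the indicator function of the type over $A$ of a pair of distinct points outside $A$. For the other types of pairs, \eqref{eq:fubini} is automatic.
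\end{proof}

We write $\mu(X)=\int 1_X$ for the measure of a definable set $X$. We integrate over finite products of definable sets by iteration, and over disjoint unions by addition.

\subsection{Ordered types}

The measure of an ordered set cannot vary continuously. The next lemma makes this precise.

\begin{lemma} \label{lem:order}
Let $X \subset M$ be a type over $A$ with a $G(A)$-invariant total order, and let $\mu$ be a measure. Let $\lambda$ and $\rho$ be the measures of the sets of points of $X$ strictly below and strictly above a point $x \in X$. Then $-\lambda$ and $-\rho$ are idempotent, and $\mu(X)=\lambda+\rho+1$.
\end{lemma}

\begin{proof}
Since $G(A)$ is transitive on $X$, the elements $\lambda$ and $\rho$ do not depend on $x$. The last formula is clear. If $x_1<x$ then the open interval $(x_1,x)$ has measure $\lambda-\lambda-1=-1$. Computing the measure of the set of pairs $x_1<x_2<x$ in the two orders gives $\lambda^2=-\lambda$. The same argument applies to $\rho$.
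\end{proof}

\section{The group $G$} \label{s:G}

\subsection{Definition}

Fix a finitely generated commutative ring $R$ until the end of \S \ref{s:classify}. Write
\begin{displaymath}
R=\bZ[t_1, \ldots, t_n]/(p_0-p_1, \ldots, p_0-p_m),
\end{displaymath}
where the $p_j$ are non-zero polynomials with non-negative coefficients. (Starting from any presentation, take $p_0$ to have large enough coefficients.) Given sets $\Omega_1, \ldots, \Omega_n$, let $Y_j$ be the set obtained by substituting $\Omega_i$ for $t_i$ in $p_j$, reading sums as disjoint unions and products as cartesian products. An element of $Y_j$ is a choice of summand together with a tuple of \defn{coordinates} in $\Omega=\coprod_i \Omega_i$.

\begin{definition} \label{defn:config}
A \defn{configuration} is a set partitioned into subsets $\Omega_1, \ldots, \Omega_n$, $W$, $Q_0, \ldots, Q_m$, and $L$, with the following structure. We put $Q=\bigcup_j Q_j$ and $V=W \cup Q$, and call the elements of $V$ \defn{vertices}.
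\begin{enumerate}[(a)]
\item A total order on $Q$ and a total order on $L$.
\item A reflexive symmetric relation $\sim$ on $W$.
\item For each $q \in Q_j$, a partial function $f_q$ from $W$ to $Y_j$. Its values are called \defn{labels}.
\item For each $q \in Q$, a relation $\to_q$ on $W$. It can hold between $w$ and $w'$ only if $w \sim w'$ and the labels $f_q(w)$ and $f_q(w')$ are defined and equal. For such a pair it holds in at least one direction, and it holds in both exactly when $w=w'$.
\item For each $\ell \in L$, a 4-tuple of vertices, called its \defn{base}, and a total order $<_{\ell}$ on the set $Z(S_{\ell})$ defined below. Here $S_{\ell}$ is the set of entries of the base. \qed
\end{enumerate}
\end{definition}

The sets $Z(S)$ are defined in terms of (b), (c), and (d). Extend $\sim$ to a symmetric relation on $V$ by declaring $q \sim w$ when $f_q(w)$ is defined, and $q \sim q'$ when $q$ and $q'$ lie in the same $Q_j$. We call vertices related by $\sim$ \defn{adjacent}, so that each vertex is adjacent to itself. A finite set $S$ of vertices is \defn{coherent} if:
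\begin{itemize}
\item any two of its elements are adjacent;
\item the restrictions of $f_q$ and of $\to_q$ to $S \cap W$ are the same for all $q \in S \cap Q$; and
\item the restriction of $\to_q$ to $S \cap W$ is transitive for $q \in S \cap Q$.
\end{itemize}
A set is coherent if and only if its subsets of size at most four are. A point $x \in W$ is an \defn{apex} of $S$ if $S \cup \{x\}$ is coherent and there are no $q,w \in S$ with $w \to_q x$. Finally, we put
\begin{displaymath}
Z(S)=\{ x \in W \mid \text{$x$ is adjacent to every element of $S$, but is not an apex of $S$} \}.
\end{displaymath}

A subset $A$ of a configuration is \defn{closed} if it contains the base of each $\ell \in A$, and the coordinates of each label $f_q(w)$ with $q,w \in A$. A closed subset is itself a configuration, and embeddings of configurations are isomorphisms onto closed subsets. The closure of a finite set is finite: first add bases, and then add coordinates.

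\begin{proposition}
There is a countable configuration $M$ that contains every finite configuration, and in which every isomorphism of finite closed subsets extends to an automorphism. It is homogeneous in a finite relational language.
\end{proposition}

\begin{proof}
Let $B$ and $C$ be finite configurations meeting in a common closed subset $A$, possibly empty. On $B \cup C$, add no new edges in $W$ and no new labels. No new arrows are then required. Whether $x$ lies in $Z(S)$ depends only on the closure of $S \cup \{x\}$. Thus, on each set that requires a total order, we are given total orders on at most two subsets, agreeing on their intersection. These extend to a total order. This proves the amalgamation property, and $M$ exists by Fra\"iss\'e's theorem \cite[Theorem~7.1.2]{Hodges}.

Each element in the closure of a tuple is named by a term involving at most two entries of the tuple. The isomorphism type of the closure is therefore determined by those of the closures of the sub-tuples of length at most four. So $M$ is homogeneous in the finite language having one relation for each orbit on $M^4$.
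\end{proof}

Let $\fF$ be the class of finite substructures of $M$ in this relational language, and put $G=\Aut(M)$. From now on $\Omega$, $W$, $Y_j$, and so on refer to $M$, and $A$ denotes a finite closed subset of $M$. By homogeneity, a type over $A$ is specified by describing the configuration generated by $A$ and one of its points. ``Over $A \cup \{x\}$'' will mean over the closure of this set.

\subsection{Twins}

Let $v$ be an element of $A \setminus \Omega$. We define a configuration $A[v^+]$ by adding one new element $v^+$, the \defn{twin} of $v$ over $A$.
\begin{itemize}
\item If $v \in W$ then $v^+$ has the same labels as $v$, and the same edges and arrows to the other points of $W \cap A$. We have $v \sim v^+$, and $v \to_q v^+$ whenever $q \sim v$. In each order $<_{\ell}$ in which $v$ appears, $v^+$ is the immediate successor of $v$.
\item If $v \in Q_j$ then $v^+ \in Q_j$ has the same partial function and the same arrow relation as $v$, and is the immediate successor of $v$ in $Q$.
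\item If $v \in L$ then $v^+$ has the same base and the same order as $v$, and is the immediate successor of $v$ in $L$.
\end{itemize}
Let $\pi \colon A[v^+] \to A$ be the retraction taking $v^+$ to $v$. A set $S$ of vertices of $A[v^+]$ is coherent if and only if $\pi(S)$ is. It follows that, for $v \in W$ and $S \subset V \cap A$, we have $v^+ \in Z(S)$ if and only if $v \in Z(S)$; this includes the case $v \in S$. So $A[v^+]$ is indeed a configuration. We also write $v^+$ for any point of $M$ of this type over $A$. The following properties are immediate from the definition.
\begin{enumerate}[(T1)]
\item Let $B \subset A$ be closed. If $v \in B$ then $v^+$ is a twin of $v$ over $B$. If $v \notin B$ then $v$ and $v^+$ have the same type over $B$.
\item Adding twins of two distinct elements gives the same result in either order.
\item Adding to $A[v^+]$ a twin of $v$, or a twin of $v^+$, gives the same configuration over $A$ up to isomorphism. In it $v$ has been replaced by a chain $v,v_1,v_2$. In the first case the new point is $v_1$, and in the second it is $v_2$.
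\end{enumerate}

\subsection{Apexes}

For a coherent set $U$, put $Y_U=Y_j$ if $U$ meets $Q_j$, and let $Y_U$ be a single point if $U \subset W$. For $S \subset U$ there is an evident map $Y_U \to Y_S$, which we suppress from the notation.

Suppose $U \subset V \cap A$ is coherent and $y \in Y_U$. Let $x_{U,y}$ denote a point of $W \setminus A$ that is adjacent to exactly the vertices of $A$ in $U$, has $f_q(x_{U,y})=y$ for all $q \in U$, and is the source of every arrow joining it to a point of $A$. It is an apex of $U$, and so lies in no $Z(S)$ with $S \subset V \cap A$. In particular, it appears in none of the orders $<_{\ell}$ with $\ell \in A$. These conditions thus specify a unique type over the union of $A$ and the coordinates of $y$.

\begin{lemma} \label{lem:apex}
Every $x \in W \setminus A$ either has the form $x_{U,y}$, or lies in $Z(S)$ for some non-empty $S \subset V \cap A$ of size at most four.
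\end{lemma}

\begin{proof}
Let $U$ be the set of vertices of $A$ adjacent to $x$. If $x$ is an apex of $U$ then it has the first form. If not, either $U \cup \{x\}$ has an incoherent subset $S'$ of size at most four, or $w \to_q x$ for some $q,w \in U$. Take $S=S' \setminus \{x\}$ or $S=\{q,w\}$, respectively.
\end{proof}

\subsection{Open subgroups}

The next result, together with \eqref{eq:large}, proves the last sentence of Theorem~\ref{thm:main}.

\begin{proposition} \label{prop:large}
The stabilizer class $\sE$ is large.
\end{proposition}

\begin{proof}
Let $H$ be an open subgroup. Call a finite closed set $B$ a support if $G(B) \subset H$, and let $A$ be a minimal support. We show that $A$ is contained in every support $B$. It follows that $H$ preserves $A$, and so contains $G(A)$ with finite index.

Suppose $A \not\subset B$. Choose $v \in A \setminus B$, taking it in $L$ if possible, and otherwise in $V$ if possible. Let $C$ be the closure of $A \cup B$ with $v$ removed. By the choice of $v$, both $C$ and $A \setminus \{v\}$ are closed.

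Let $v' \ne v$ have the same type as $v$ over $A \setminus \{v\}$. Then $A \cup \{v'\}$ is closed, and the type of $v'$ over $A$ is determined by how $v'$ relates to $v$: the edge, the arrows, and their relative positions in the various orders. Adjoin to $C \cup \{v\}$ a copy $v''$ of $v$ over $C$, placed next to $v$ in each order in which $v$ appears. Choose the edge, arrows, and relative positions between $v$ and $v''$ to match those of $v'$ where these are specified, and arbitrarily otherwise. This is a configuration. We thus obtain $v'' \in M$ with the type of $v$ over $C$ and the type of $v'$ over $A$.

Since $H$ contains $G(C)$ and $G(A)$, it has an element fixing $A \setminus \{v\}$ and taking $v$ to $v'$. As $v'$ was arbitrary and $G(A) \subset H$, we see that $A \setminus \{v\}$ is a support. This contradicts minimality.
\end{proof}

\section{Construction of measures} \label{s:construct}

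\subsection{Three functionals} \label{ss:functionals}

In this section $k=R[s,\kappa_0, \ldots, \kappa_m]$ is a polynomial ring over $R$. We let $c \in k$ be the common value of the elements $-p_j(t)$. In what follows, $\phi$ is a $k$-valued function definable over $A$.

\textit{(a) The pure sets.} All points of $\Omega_i \setminus A$ have the same type over $A$. If $\omega_0$ is one of them, put
\begin{equation} \label{eq:deligne}
\int_{\Omega_i} \phi = \sum_{\omega \in \Omega_i \cap A} \phi(\omega) + \big(t_i-\# (\Omega_i \cap A) \big) \phi(\omega_0).
\end{equation}
This is the measure that gives Deligne's category for the symmetric group \cite{Deligne,HS}. It is independent of $A$ and satisfies \eqref{eq:fubini} on $\Omega \times \Omega$. The set $Y_j$ has measure $p_j(t)=-c$.

\textit{(b) Twins.} Put
\begin{displaymath}
D\phi=\sum_{v \in A \setminus \Omega} \big( \phi(v)-\phi(v^+) \big).
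\end{displaymath}
By (T1), this is unchanged if $A$ is enlarged.

\textit{(c) Apexes.} By M\"obius inversion, there are unique functions $\hat{\phi}(S,-)$ on $Y_S$, indexed by the coherent sets $S \subset V \cap A$, such that
\begin{displaymath}
\phi(x_{U,y})=\sum_{S \subset U} \hat{\phi}(S,y)
\end{displaymath}
for all $U$ and $y$. For a definable function $g$ on $Y_S$, put $\langle g \rangle_S=-\int_{Y_j} g$ if $S$ meets $Q_j$, and $\langle g \rangle_S=cg$ if $S \subset W$. Since $Y_j$ has measure $-c$, we have
\begin{equation} \label{eq:bracket}
\langle g \rangle_U=\langle g \rangle_S \qquad \text{if $S \subset U$ and $g$ is a function on $Y_S$.}
\end{equation}
This is the only place where the defining equations of $R$ are used. For non-empty coherent $S$, put $\kappa(S)=\kappa_j$ if $S \subset Q_j$, and $\kappa(S)=1$ if $S$ meets $W$. Define $w_S(g)=\kappa(S) \langle g \rangle_S$ for such $S$, and $w_{\emptyset}(g)=sg$. Finally, put
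\begin{equation} \label{eq:nu}
\nu \phi=\sum_S w_S\big(\hat{\phi}(S,-)\big).
\end{equation}
If $A$ is enlarged then the coefficients $\hat{\phi}(S,-)$ with $S \subset A$ do not change, and the new ones vanish. So $\nu\phi$ is independent of $A$. It depends only on the restriction of $\phi$ to $W$, and it vanishes if $\phi$ is supported on a finite set or on some $Z(S)$.

\begin{theorem} \label{thm:construct}
The functional $\int \phi=\sum_i \int_{\Omega_i} \phi+D\phi+\nu\phi$ is a $k$-valued measure for $\fF$.
\end{theorem}

The functional is linear and $G$-invariant, and points have measure~1. By Proposition~\ref{prop:integral}, it remains to verify \eqref{eq:fubini}.

\subsection{Proof}

Let $\phi(x,x')$ be definable over $A$. A subscript on $D$ or $\nu$ indicates the variable to which it is applied.

\begin{lemma} \label{lem:DD}
We have $D_{x'} D_x \phi=D_x D_{x'} \phi$.
\end{lemma}

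\begin{proof}
When $x'$ is $v$ or $v^+$, we compute $D_x$ over $A$ or $A[v^+]$. Using (T2) and (T3), we find that $D_{x'} D_x \phi$ equals
\begin{align*}
&\sum_{u \ne v} \big( \phi(u,v)-\phi(u^+,v)-\phi(u,v^+)+\phi(u^+,v^+) \big) \\
&\quad +\sum_v \big( \phi(v,v)-\phi(v^+,v)-\phi(v,v^+)-\phi(v^+,v^+)+\phi(v_1,v_2)+\phi(v_2,v_1) \big).
\end{align*}
This is unchanged when the arguments of $\phi$ are exchanged.
\end{proof}

\begin{lemma} \label{lem:Dnu}
We have
\begin{displaymath}
\nu_x D_{x'} \phi - D_{x'} \nu_x \phi=\nu_x\big( \phi(x,x)-\phi(x,x^+) \big),
\end{displaymath}
where $x^+$ is the twin of $x$ over $A \cup \{x\}$.
\end{lemma}

\begin{proof}
For $v \in A \setminus \Omega$, let $\phi^v(x)$ be the value of $\phi(x,x')$ when $x'$ is a twin of $v$ over $A \cup \{x\}$. If $x=x_{U,y}$, the only element of the closure of $A \cup \{x\}$ outside $A \cup \Omega$ is $x$. Therefore
\begin{displaymath}
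\nu_x D_{x'} \phi=\sum_v \nu_x\big( \phi(x,v)-\phi^v(x) \big)+\nu_x\big( \phi(x,x)-\phi(x,x^+) \big).
\end{displaymath}
It thus suffices to show $\nu \phi^v=\nu g$, where $g=\phi(-,v^+)$ for a fixed twin $v^+$ over $A$.

The function $g$ is definable over $A[v^+]$. Let $U \subset V \cap A$ be coherent, and form the point $x=x_{\pi^{-1}(U),y}$ over $A[v^+]$. It has the type of $x_{U,y}$ over $A$, and $v^+$ is a twin of $v$ over $A \cup \{x\}$. Hence $\phi^v(x_{U,y})=g(x_{\pi^{-1}(U),y})$, and so
\begin{displaymath}
\widehat{\phi^v}(T,y)=\sum_{\pi(S)=T} \hat{g}(S,y).
\end{displaymath}
A set $S$ is coherent if and only if $\pi(S)$ is, and in this case $w_S=w_{\pi(S)}$. The claim now follows from \eqref{eq:nu}.
\end{proof}

\begin{lemma} \label{lem:nunu}
We have
\begin{displaymath}
\nu_{x'} \nu_x \phi-\nu_x \nu_{x'} \phi=\nu_x\big( \phi(x^+,x)-\phi(x,x^+) \big).
\end{displaymath}
\end{lemma}

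\begin{proof}
Let $U,U' \subset V \cap A$ be coherent, let $y \in Y_U$ and $y' \in Y_{U'}$, and let $e \in \{0,1\}$. Consider distinct points $x=x_{U,y}$ and $x'=x_{U',y'}$ that are adjacent exactly when $e=1$. To specify the type of the pair, we must still orient any arrows between them. There are such arrows only if
\begin{equation} \label{eq:arrows}
e=1, \qquad U \cap U' \cap Q \ne \emptyset, \qquad y=y'.
\end{equation}
Let $\psi^{\to}(U,y;U',y';e)$ be the value of $\phi(x,x')$ when all these arrows go from $x$ to $x'$, and define $\psi^{\leftarrow}$ using the opposite direction.

Any function $\psi$ of this kind has a unique expansion
\begin{displaymath}
\psi(U,y;U',y';e)=\sum_{S \subset U, \, S' \subset U'} \big( \psi_0(S,y;S',y')+e \, \psi_1(S,y;S',y') \big).
\end{displaymath}
Define
\begin{displaymath}
B(\psi)=\sum_{S,S'} w_{S'} w_S \, \psi_0(S;S')+sc \, \psi_1(\emptyset;\emptyset)+\sum_{S \cup S' \ne \emptyset} \kappa(S \cup S') \big\langle \langle \psi_1(S;S') \rangle_S \big\rangle_{S'}.
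\end{displaymath}
Here the first sum is over coherent $S$ and $S'$, and the last is over pairs with coherent union. Operators indexed by $S$ act on $y$, and those indexed by $S'$ act on $y'$. Since integrals over $\Omega$ commute, $B$ is unchanged if we exchange the primed and unprimed variables.

We claim that $\nu_{x'} \nu_x \phi=B(\psi^{\to})$. Fix $x'=x_{U',y'}$. The coherent sets of vertices in $A \cup \{x'\}$ are the coherent sets $S$ in $A$, and the sets $S \cup \{x'\}$ with $S \subset U'$. For the latter we have $w_{S \cup \{x'\}}=\langle - \rangle_S$. An apex $x$ is the source of its arrows to $x'$, and so
\begin{displaymath}
\nu_x \phi=\sum_S \sum_{S' \subset U'} w_S \, \psi^{\to}_0(S;S',y')+\sum_{S \cup S' \subset U'} \langle \psi^{\to}_1(S;S',y') \rangle_S.
\end{displaymath}
This displays the M\"obius coefficients of $\nu_x \phi$ as a function of $(U',y')$. Now apply \eqref{eq:nu}. In the second sum the term indexed by $(S,S')$ is acted on by $w_{S \cup S'}$. If $S \cup S'$ is non-empty, this is the same as acting by $\kappa(S \cup S') \langle - \rangle_{S'}$, by \eqref{eq:bracket}. The claim follows. By symmetry, $\nu_x \nu_{x'} \phi=B(\psi^{\leftarrow})$.

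Put $\chi=\psi^{\to}-\psi^{\leftarrow}$. This vanishes unless \eqref{eq:arrows} holds. Hence $\chi_0=0$, and $\chi_1(S,y;S',y')=0$ unless $S \cap S'$ meets $Q$ and $y=y'$. Integrating over the diagonal of $Y_S \times Y_S$, we obtain
\begin{displaymath}
B(\chi)=\sum \kappa(S \cup S') \int_{Y_S} \chi_1(S,y;S',y) \, dy,
\end{displaymath}
where the sum is over pairs with $S \cup S'$ coherent and $S \cap S' \cap Q$ non-empty. On the other hand, if $x=x_{U,y}$ then $x^+$ has the same type as $x$ over $A$, is adjacent to $x$, and is the target of the arrows between the two. Thus
\begin{displaymath}
\phi(x,x^+)-\phi(x^+,x)=\chi(U,y;U,y;1)=\sum_{S \cup S' \subset U} \chi_1(S,y;S',y).
\end{displaymath}
By \eqref{eq:nu}, applying $\nu$ to this function gives $-B(\chi)$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construct}]
By Lemmas~\ref{lem:DD} and~\ref{lem:Dnu}, the difference
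\begin{displaymath}
(D+\nu)_{x'} (D+\nu)_x \phi-(D+\nu)_x (D+\nu)_{x'} \phi
\end{displaymath}
equals $\nu_{x'} \nu_x \phi-\nu_x \nu_{x'} \phi+\nu_x(\phi(x,x^+)-\phi(x^+,x))$. This vanishes by Lemma~\ref{lem:nunu}.

It remains to see that integration over $x' \in \Omega$ commutes with $D_x$ and $\nu_x$. Adding $x'$ to $A$ introduces no new terms in either functional. A twin $v^+$ involves no coordinates outside $A$, so its type over $A$ determines its type over $A \cup \{x'\}$. Likewise, the type of $x_{U,y}$ over $A$ and $y$ determines its type over $A$, $y$, and $x'$. The assertion therefore reduces to the fact that the integrals over $y$ and $x'$ commute.
\end{proof}

\subsection{Some values} \label{ss:values}

For a finite set $S$ of vertices and $y \in Y_j$, let $m_{S,y}$ be the indicator function of the set of $x \in W$ that are adjacent to every element of $S$ and satisfy $f_q(x)=y$ for all $q \in S \cap Q$. If $S \subset W$ then $y$ plays no role, and we sometimes omit it. We have $m_{S,y}(v)=m_{S,y}(v^+)$ for all $v$, and so $Dm_{S,y}=0$. For coherent $S$ and $y \in Y_S$, formula \eqref{eq:nu} gives
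\begin{equation} \label{eq:values}
\int m_{S,y}=
\begin{cases}
s & \text{if $S$ is empty,} \\
c & \text{if $S \subset W$ is non-empty,} \\
-\kappa(S) & \text{if $S$ meets $Q$.}
\end{cases}
\end{equation}
Also, $\Omega_i$ has measure $t_i$. Thus the homomorphism
\begin{displaymath}
\theta \colon \Theta(\fF) \to R[s,\kappa_0, \ldots, \kappa_m]
\end{displaymath}
defined by our measure is surjective.

\section{Classification of nearby measures} \label{s:classify}

\subsection{Statement}

Put $\Lambda=R[s,\kappa_0^{\pm 1}, \ldots, \kappa_m^{\pm 1}]$. Let $\Sigma$ be the set of elements of $\Theta(\fF)$ that $\theta$ maps to units of $\Lambda$, and put $K=\Sigma^{-1} \Theta(\fF)$.

\begin{theorem} \label{thm:classify}
The map $\theta$ induces an isomorphism $K \to \Lambda$.
\end{theorem}

Inverting $s$ as well, and using Proposition~\ref{prop:large}, we obtain Theorem~\ref{thm:main} with $N=m+2$.

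In this section, $\int$ and $\mu$ refer to the universal measure, with values pushed forward to $K$. We will show that it is given by the formulas of \S \ref{s:construct}. The functional $D$ makes sense over any ring, and we continue to use it. Put $t_i=\mu(\Omega_i)$ and $s=\mu(W)$, and let $c$ be the measure of the set of points of $W$ adjacent to a given point of $W$. This is independent of the point, since $G$ is transitive on $W$. Additivity shows that \eqref{eq:deligne} holds, and so $\mu(Y_j)=p_j(t)$.

\subsection{Rigid sets}

We first use the orders in Definition~\ref{defn:config}.

\begin{lemma} \label{lem:rigid}
Let $\phi$ be a definable function supported on $Q$, on $L$, or on $Z(S)$ for a non-empty set $S$ of at most four vertices. Then $\int \phi=D\phi$.
\end{lemma}

\begin{proof}
Let $\phi$ be definable over $A$. In the third case, enlarge $A$ to contain an element $\ell$ with $S_{\ell}=S$. In each case the set in question now has a $G(A)$-invariant total order. By linearity, we may assume $\phi=1_X$ for a type $X$ over $A$. We may also assume $X$ is disjoint from $A$, as otherwise both sides equal~1.

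Twins of distinct elements of $A$ lie in different gaps of the order, so there is at most one $v \in A$ with $v^+ \in X$. Hence $D\phi$ is $0$ or $-1$. Let $\lambda, \rho \in \Theta(\fF)$ be as in Lemma~\ref{lem:order}, for a point $x \in X$. The measure of \S \ref{s:construct} agrees with $D$ on the two rays in question. Over $A \cup \{x\}$, the point $x^+$ lies above $x$, while the point $v^+$, if there is one, lies below $x$. Thus $\theta(\rho)=-1$ and $\theta(\lambda)=D\phi$.

If $e \in \Theta(\fF)$ is an idempotent with $\theta(e)=1$ then $e \in \Sigma$, and so $e=1$ in $K$. Apply this to $-\rho$, and to $-\lambda$ or $1+\lambda$. We find $\rho=-1$ and $\lambda=D\phi$ in $K$. Therefore $\mu(X)=\lambda+\rho+1=D\phi$.
\end{proof}

Put $I(S,y)=\int m_{S,y}$. If $S$ is not coherent then $m_{S,y}$ is supported on $Z(S_0)$ for an incoherent subset $S_0$ of size at most four, and so $I(S,y)=0$. If $S$ is coherent and meets $Q$ then, by \eqref{eq:values},
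\begin{equation} \label{eq:unit}
\text{$I(S,y)$ is a unit of $K$ for all $y \in Y_S$.}
\end{equation}

\begin{lemma} \label{lem:expand}
If $\phi \colon W \to K$ is definable over $A$ then
\begin{displaymath}
\int \phi=D\phi+\sum_S \int_{Y_S} \hat{\phi}(S,y) \, I(S,y) \, dy,
\end{displaymath}
where the sum is over coherent subsets of $V \cap A$.
\end{lemma}

\begin{proof}
Put $\phi'(x)=\sum_S \int_{Y_S} \hat{\phi}(S,y) \, m_{S,y}(x) \, dy$. For given $x$, each integrand here is supported on at most one point $y$. We see that $D\phi'=0$, and that $\phi'$ agrees with $\phi$ at every $x_{U,y}$. By Lemmas~\ref{lem:apex} and~\ref{lem:rigid}, we have $\int (\phi-\phi')=D(\phi-\phi')=D\phi$. Finally, \eqref{eq:fubini} shows that $\int \phi'$ is the sum in the statement.
\end{proof}

\subsection{The remaining integrals}

We must now compute $I(S,y)$ for coherent $S$.

\begin{lemma} \label{lem:twin}
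Let $S$ be coherent, let $y \in Y_S$, and let $v \in S$. If $v^+$ is a twin of $v$ over $S$ and $y$ then $I(S \cup \{v^+\},y)=I(S,y)$.
\end{lemma}

\begin{proof}
Let $A$ be the closure of $S$ and the coordinates of $y$. If $v \in W$, enlarge $A$ by two non-adjacent points $u,u' \in W$ that are adjacent to $v$ and to no other element of $S$. Let $X$ be the type of the twin of $v$ over $A$. It is contained in $Q$ or in $Z(\{u,u'\})$, so Lemma~\ref{lem:rigid} applies to functions supported on $X$. Moreover, $v$ is the only element of $A$ whose twin lies in $X$. In particular, $\mu(X)=-1$.

We integrate the function $1_X(x') \, m_{S \cup \{x'\},y}(x)$ in two ways. Integrating over $x$ first gives $-I(S \cup \{v^+\},y)$. To integrate over $x'$ first, we apply $D_{x'}$ over $A \cup \{x\}$. If $x \notin A$, the terms $x'=x$ and $x'=x^+$ cancel. The only other non-zero term comes from the twin of $v$, and it equals $-m_{S,y}(x)$. The double integral is therefore also $-I(S,y)$.
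\end{proof}

Every non-empty coherent subset of $W$ or of $Q_j$ can be built from a single vertex by adding twins. We conclude that
\begin{equation} \label{eq:pure}
I(S)=c \quad (\emptyset \ne S \subset W), \qquad\qquad I(S,y)=I(\{q\},y) \quad (q \in S \subset Q_j).
\end{equation}

For a coherent set $S$ meeting $Q_j$ and $y \in Y_j$, write $S^y$ for the union of $S$ and an apex of $S$ with label $y$. Put $\alpha(y,y')=I(\{q\}^y,y')$, where $q \in Q_j$. This is independent of $q$.

\begin{lemma} \label{lem:alpha}
We have $\alpha(y,y)=-1$.
\end{lemma}

\begin{proof}
Consider the pairs $(x,x')$ with $f_q(x)=y$ and $x \to_q x'$. For fixed $x$, the set of such $x'$ is contained in $Z(\{q,x\})$. It contains a point if and only if it contains its twin, and so it has measure~0 by Lemma~\ref{lem:rigid}. The set of pairs thus has measure~0.

Now fix $x'$ with label $y$. The points adjacent to $x'$ with label $y$ form a set of measure $\alpha(y,y)$. This set is the union of $\{x \mid x' \to_q x\}$, which has measure~0, and $\{x \mid x \to_q x'\}$. These two sets meet only in $x'$, so the second has measure $\alpha(y,y)+1$. Hence $I(\{q\},y) \cdot (\alpha(y,y)+1)=0$, and the lemma follows from \eqref{eq:unit}.
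\end{proof}

\begin{lemma} \label{lem:mixed}
Let $S$ be a coherent set meeting $Q_j$. Then $I(S,y)$ is independent of $y \in Y_j$, and equals $-1$ if $S$ meets $W$.
\end{lemma}

\begin{proof}
Let $q \in S \cap Q_j$, let $T$ satisfy $q \in T \subset S$, and let $y,y' \in Y_j$. We integrate $m_{S,y}(x) \, m_{T,y'}(x')$ over the pairs with $x \sim x'$. Work over the closure $A$ of $S$ and the coordinates of $y$ and $y'$. Its set of vertices is $S$.

Integrating over $x$ gives the function $I(S \cup \{x'\},y) \, m_{T,y'}(x')$ of $x'$. This is killed by $D$, by Lemma~\ref{lem:twin}. Among the points $x_{U,y''}$, it is non-zero only when $U=S$ and $y''=y'$. By Lemma~\ref{lem:expand}, its integral is $I(S,y') \, I(S^{y'},y)$.

Integrating over $x'$ gives the function $m_{S,y}(x) \, I(T \cup \{x\},y')$ of $x$. This too is killed by $D$: use Lemma~\ref{lem:twin} for $v \in T$, and (T1) for $v \in S \setminus T$. Applying Lemma~\ref{lem:expand} again, we obtain
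\begin{equation} \label{eq:key}
I(S,y') \, I(S^{y'},y)=I(S,y) \, I(T^y,y').
\end{equation}

The left side does not involve $T$. Comparing $T=S$ with $T=\{q\}$, and using \eqref{eq:unit}, we find $I(S^y,y')=\alpha(y,y')$. This holds for all $S$, $y$, and $y'$, and so \eqref{eq:key} becomes
\begin{equation} \label{eq:key2}
I(S,y') \, \alpha(y',y)=I(S,y) \, \alpha(y,y').
\end{equation}
Taking $S=\{q\}^{y'}$ gives $\alpha(y',y') \alpha(y',y)=\alpha(y',y) \alpha(y,y')$. By \eqref{eq:unit} and Lemma~\ref{lem:alpha}, it follows that $\alpha$ is identically $-1$. Now \eqref{eq:key2} shows that $I(S,y)$ is independent of $y$.

Finally, suppose that $S$ meets $W$. On $S \cap W$ the relation $\to_q$ is a partial order. A minimal element $w$ is an apex of $S_0=S \setminus \{w\}$. Thus $S=S_0^{y_0}$, where $y_0=f_q(w)$, and $I(S,y)=\alpha(y_0,y)=-1$.
\end{proof}

Define $\kappa_j=-I(\{q\},y) \in K^{\times}$, for any $q \in Q_j$ and $y \in Y_j$. We can now recover the equations of $R$.

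\begin{lemma} \label{lem:equation}
We have $c=-p_j(t)$ in $K$ for all $0 \le j \le m$.
\end{lemma}

\begin{proof}
Fix $q \in Q_j$ and $y \in Y_j$, and consider the pairs $(x,x')$ in $W$ with $f_q(x)=y$ and $x \sim x'$. Integrating over $x'$ first shows that this set has measure $-c\kappa_j$. For fixed $x'$, the set of such $x$ has measure $I(\{q,x'\},y)$. This is $-1$ if $f_q(x')$ is defined, and $0$ otherwise. The domain of $f_q$ maps to $Y_j$ with fibers of measure $-\kappa_j$. The set of pairs thus has measure $\kappa_j p_j(t)$. Since $\kappa_j$ is a unit, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classify}]
By Lemma~\ref{lem:equation}, the elements $t_i$, $s$, and $\kappa_j$ of $K$ define a ring homomorphism $\iota \colon \Lambda \to K$. By \S \ref{ss:values}, the composition $\Lambda \to K \to \Lambda$ is the identity.

Equation \eqref{eq:pure} and Lemma~\ref{lem:mixed} show that the elements $I(S,y)$ are given by \eqref{eq:values}. So the sum in Lemma~\ref{lem:expand} is the functional $\nu$ of \eqref{eq:nu}. Together with \eqref{eq:deligne} and Lemma~\ref{lem:rigid}, this shows that the universal measure in $K$ is the image under $\iota$ of the measure of Theorem~\ref{thm:construct}. In other words, $\iota \circ \theta$ is the localization map $\Theta(\fF) \to K$. Hence $K \to \Lambda \to K$ is also the identity.
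\end{proof}

\section{Two further examples} \label{s:examples}

\subsection{The random graph}

\begin{proof}[Proof of Theorem~\ref{thm:rado}]
Let $M=W$ be the random graph, with reflexive adjacency relation $\sim$. Repeat \S \ref{s:construct} with $\Omega$, $Q$, and $L$ omitted, and with $k=\bZ[s,c]$. The coherent sets are the cliques, and there are no labels or arrows. The identity \eqref{eq:bracket} is now trivial. The proofs of Lemmas~\ref{lem:DD}, \ref{lem:Dnu}, and~\ref{lem:nunu} apply unchanged, and so $D+\nu$ is a measure.

The set of common neighbors of a non-empty finite set $S$ has measure $c$ if $S$ is a clique, and $0$ otherwise. If $E$ is the indicator function of $\sim$, we therefore have
\begin{displaymath}
E^2(a,b)=\int E(a,x) E(x,b) \, dx=cE(a,b), \qquad \operatorname{tr}(E)=\int E(x,x) \, dx=s.
\end{displaymath}
A tensor functor preserves traces, and in a pre-Tannakian category every nilpotent endomorphism has trace~0. This gives the final statement.
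\end{proof}

The proof of Proposition~\ref{prop:large} applies to the random graph too. In characteristic~0, these measures therefore extend to its automorphism group. They are not regular, since the induced path on three vertices has measure~0.

\subsection{An infinite dimensional family}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
The class $\fF$ has free amalgamation. Let $M$ be its Fra\"iss\'e limit, let $W$ be the distinguished independent set, and put $P=M \setminus W$. Define the twin $v^+$ of $v \in A$ to have the same neighbors as $v$ in $A \setminus \{v\}$, to lie in the same part as $v$, and to be adjacent to $v$ exactly when $v \in P$. Properties (T1)--(T3) hold, and we define $D$ as before.

Call a finite graph \defn{reduced} if distinct vertices have distinct closed neighborhoods. Let $k$ be the polynomial ring over $\bZ$ with one variable for each isomorphism class of reduced graphs. There are infinitely many variables, as every edgeless graph is reduced. For a finite set $S \subset P$, let $z(S)$ be the variable of the graph obtained from $S$ by identifying vertices with the same closed neighborhood in $S$. Adding a twin to $S$ does not change $z(S)$.

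For $U \subset P \cap A$, let $x_U \in W \setminus A$ be a point whose set of neighbors in $A$ is $U$. Given $\phi$ definable over $A$, write $\phi(x_U)=\sum_{S \subset U} \hat{\phi}(S)$, and put
\begin{displaymath}
\nu \phi=\sum_{S \subset P \cap A} z(S) \hat{\phi}(S).
\end{displaymath}
This is independent of $A$. Lemmas~\ref{lem:DD} and~\ref{lem:Dnu} hold with the same proofs, since $z(S)=z(\pi(S))$. Both sides of Lemma~\ref{lem:nunu} vanish. Indeed, $W$ has no edges, so the type over $A$ of a pair of distinct points $(x_U,x_{U'})$ depends only on $U$ and $U'$. Thus $\nu_x$ and $\nu_{x'}$ commute, and $\phi(x,x^+)=\phi(x^+,x)$ for $x=x_U$.

It follows that $D+\nu$ is a $k$-valued measure. The set of common neighbors of $S$ in $W$ has measure $z(S)$, and so $\Theta(\fF) \to k$ is surjective.
\end{proof}

\end{document}
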